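# Finite-time vacuum formation for the quantum Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large-data global regularity theorems for the quantum Navier–Stokes equations assume that the Planck constant $\varepsilon$ does not exceed the viscosity $\nu$. We show that global regularity fails without such a restriction. In every dimension $d\ge1$, and for every adiabatic exponent, there are smooth solutions with positive initial density that form a vacuum in finite time, provided $0<\nu<\nu_d\varepsilon$. The velocity blows up at the vacuum point. The constants $\nu_d$ tend to $1$ as $d\to\infty$, and this limit is optimal. For $d\ge3$, such singularities arise from perturbations of any regular data that are arbitrarily small in the energy norm.

## 1. Introduction

On $\Omega=\mathbb R^d$ or $\mathbb T^d$, consider
$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
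&(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla P(\rho)=2\nu\operatorname{div}(\rho Du)+\varepsilon^2\operatorname{div}(\rho\nabla^2\log\rho).
\end{aligned}\tag{1}
$$
Here $Du$ is the symmetric gradient, $P=\kappa\rho^\gamma$, $\gamma\ge1$, and $\kappa,\nu,\varepsilon>0$. The last term is the Bohm force $2\varepsilon^2\rho\nabla(\Delta\sqrt\rho/\sqrt\rho)$. The regularity problem asks whether a smooth solution with positive density stays smooth and positive for all time.

### Previous results

Global weak solutions, which may contain vacuum, were constructed by Jüngel [14], Antonelli–Spirito [2], Lacroix-Violet–Vasseur [16] and Antonelli–Hientzsch–Spirito [1].

Global strong solutions for large data are known in the following cases.

- In one dimension, Jüngel [15] treated $\varepsilon=\nu$, and Chen–Zhao [5] treated $\varepsilon<\nu$.
- For $d=2,3$ and $\varepsilon=\nu$, Huang–Meng–Zhang [12] treated the torus, Huang–Gu–Lei [11] the whole space, and Gu–Huang–Lei [8] far-field vacuum. These results require $\gamma<8/3$ when $d=3$.
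- Still for $\varepsilon=\nu$, Li–Lü–Zhou [17] reached $\gamma<3$ in bounded three-dimensional domains. Huang–Zhou [13] reached $\gamma\le3$ for the Poisson-coupled system.

The extension to other viscosity and capillarity laws in [9] also assumes $\varepsilon\le\nu$.

In the other direction, vacuum can form when $\nu=0$, because irrotational flows then correspond to solutions of a Schrödinger equation; see [4]. Huang–Gu [10] construct implosions for a Navier–Stokes–Korteweg system. That mechanism is concentration of density rather than vacuum.

To our knowledge, it was open whether vacuum can form in (1) with $\nu>0$. For $\varepsilon>\nu$, the regularity problem was open even in one dimension.

### New results

Call $(\rho_0,u_0)$ *regular data* if $\rho_0$ is positive and bounded, and $u_0$ and $\nabla\log\rho_0$ are bounded together with all their derivatives. This includes all smooth positive data on $\mathbb T^d$, and it allows far-field vacuum on $\mathbb R^d$.

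A *regular solution* on $[0,T)$ is a smooth solution with $\rho>0$ for which these bounds hold uniformly on each $[0,T']$, $T'<T$. Regular solutions are determined by their data and preserve Sobolev regularity (Section 2).

**Theorem 1.** *There are numbers $\nu_d\in(0,1]$, $d\ge1$, with $\nu_d\to1$ as $d\to\infty$, such that the following holds.*

*Let $0<\nu<\nu_d\varepsilon$, $\kappa>0$ and $\gamma\ge1$. Let $(\rho_b,u_b)$ be any regular data and let $x_0\in\Omega$. There are $a\in(1,3)$ and $C,T_0>0$ such that, for every $T\in(0,T_0)$, system (1) has a regular solution on $[0,T)$ with these properties.*

*(i) Its initial data $(\rho_0,u_0)$ equal $(\rho_b,u_b)$ for $|x-x_0|\ge C\sqrt T$. Moreover $|u_0|+|\nabla\log\rho_0|\le CT^{-1/2}$.*

*(ii) On $[0,T)\times\Omega$,*
$$
C^{-1}\le \frac{\rho(t,x)}{\rho_b(x)\,\min\left\{1,\dfrac{T-t+|x-x_0|^2}{T}\right\}^{a}}\le C .
$$

*(iii) As $t\uparrow T$, the quantity $\sqrt{T-t}\,\|u(t)\|_\infty$ has a finite positive limit. Outside any neighbourhood of $x_0$, both $u$ and $\nabla\log\rho$ remain bounded.*

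Thus the density stays bounded and vanishes at exactly one point at time $T$. Taking $(\rho_b,u_b)=(1,0)$ gives blow-up from a smooth, compactly supported perturbation of equilibrium.

By (i), and (ii) at $t=0$,
$$
\|\sqrt{\rho_0}-\sqrt{\rho_b}\|_{H^1}^2+\|\sqrt{\rho_0}u_0-\sqrt{\rho_b}u_b\|_{L^2}^2+\|\rho_0-\rho_b\|_{L^\gamma}^\gamma\le C'T^{d/2-1}.
$$

**Corollary 2.** *If $d\ge3$ and $0<\nu<\nu_d\varepsilon$, data that form a vacuum in finite time are dense among regular data in this energy distance.*

Proposition 6 shows that (ii) is impossible when $\nu=\varepsilon$ and $\gamma>1$, in every dimension. Hence the limit $\nu_d\to1$ cannot be improved. We do not compute $\nu_d$, and we do not decide the range $\nu_d\varepsilon\le\nu<\varepsilon$ in a fixed dimension.

### Method and credit

We start from the idea used by Liu–Luo–Zhong [19] for degenerate MHD, following Li–Pan–Zhu [18]. One divides by the density and treats quotients such as $\psi=\nabla\rho/\rho$ as independent unknowns, so that the diffusion no longer degenerates. In [19] this gives local solutions with vacuum at infinity. Here it lets us follow a solution into an interior vacuum, which becomes a self-similar blow-up of a uniformly parabolic semilinear system.

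For radial pressureless flows, that system is a perturbed complex Burgers equation. Singularities of the unperturbed equation come from zeros of complex caloric functions, as in Poláčik–Šverák [20]. We construct an exact profile for the perturbed equation by solving an ODE in a complex sector. We then restore the pressure and localize the profile. This step uses a finite-codimension argument in the spirit of [6] and an inner–outer decomposition in the spirit of [7].

## 2. Removing the degeneracy

Rescaling time and velocity replaces $(\nu,\varepsilon,\kappa)$ by $(\nu/\varepsilon,1,\kappa/\varepsilon^2)$. We therefore take $\varepsilon=1$. Until Section 6, let
$$
\nu=\cos\theta,\qquad \lambda=e^{i\theta},\qquad 0<\theta<\pi/2 .
$$

Put $\ell=\log\rho$, $\psi=\nabla\ell$ and $Z=(u,\psi)$. Then (1) becomes
$$
\ell_t=-\Theta(Z),\qquad \Theta(Z):=u\cdot\psi+\operatorname{div}u,\tag{2}
$$
$$
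\mathcal HZ=B(Z,Z)-\big(P'(e^\ell)\psi,\,0\big),\qquad \mathcal H:=\partial_t-\mathbb A.\tag{3}
$$
Here
$$
\mathbb AZ=\big(\nu\Delta u+\nu\nabla\operatorname{div}u+\Delta\psi,\ \ -\nabla\operatorname{div}u+\nu(\Delta\psi-\nabla\operatorname{div}\psi)\big),
$$
and $B$ is the symmetric bilinear form with
$$
B(Z,Z)=\big(-u\cdot\nabla u+2\nu(Du)\psi+\psi\cdot\nabla\psi,\ \ -\nabla(u\cdot\psi)\big).
$$
The term $\nu(\Delta\psi-\nabla\operatorname{div}\psi)$ vanishes on gradients. We include it so that $\mathbb A$ is parabolic on all pairs $(u,\psi)$.

Indeed, on the components parallel and orthogonal to the frequency $\xi$, the symbol of $\mathbb A$ is respectively
$$
-|\xi|^2\begin{pmatrix}2\nu&1\\-1&0\end{pmatrix},\qquad -|\xi|^2\begin{pmatrix}\nu&1\\0&\nu\end{pmatrix}.
$$
All eigenvalues have real part $-\nu|\xi|^2$, and the symbol is a homogeneous quadratic polynomial. Hence $e^{t\mathbb A}$ is convolution with $t^{-d/2}K(x/\sqrt t)$ for a Schwartz matrix $K$. In the Hölder spaces of bounded functions,
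$$
\|e^{t\mathbb A}f\|_{C^{r+\alpha}}\le Ct^{-\alpha/2}\|f\|_{C^r}\qquad(r,\alpha\ge0,\ 0<t\le1).\tag{4}
$$

Equations below are understood in distributions. A bounded continuous solution of $\mathcal HY=f$ with bounded $f$ is given by Duhamel's formula, as one sees by testing with Schwartz solutions of the adjoint system. We will also use the following observation.

**(G)** If the second component of $\mathcal HY$ is a gradient, then the curl of the second component of $Y$ solves $\omega_t=\nu\Delta\omega$. If this curl is bounded and initially zero, it stays zero.

*Uniqueness.* For two regular solutions with the same data, let $n(t)=\|Z-\tilde Z\|_{C^1}+\|\ell-\tilde\ell\|_\infty$. By (2)–(4), on compact time intervals,
$$
n(t)\le C\int_0^t(t-t')^{-1/2}n(t')\,dt'.
$$
Hence $n=0$.

*Sobolev regularity.* For a regular solution, each of $Z$ and $\sqrt\rho Z$ solves a linear system $\mathcal HY=\sum_j\partial_j(a_jY)+a_0Y$. On compact time intervals the coefficients are bounded with all spatial derivatives. Picard iteration for this system converges both in $L^\infty$ and in $H^k$. So if $Z$ or $\sqrt\rho Z$ is initially in $H^k$, $k\ge0$, it belongs to $C([0,T);H^k)$.

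In particular, for $(\rho_b,u_b)=(1,0)$, the solution in Theorem 1 has $(\rho-1,u)\in C([0,T);H^k)$ for every $k$.

## 3. A self-similar solution without pressure

Write $s=1-t$.

**Proposition 3.** *For each $\theta_0\in(0,1]$ there is $c(\theta_0)>0$ with the following property. If*
$$
0<\nu\le\min\{\cos\theta_0,\ c(\theta_0)\sqrt d\},\tag{5}
$$
*then (2)–(3) with $P=0$ has a smooth solution on $[0,1)\times\mathbb R^d$ of the form*
$$
Z_*=s^{-1/2}(U,\Psi)(x/\sqrt s),\qquad \ell_*=a\log s+\Lambda(x/\sqrt s),\qquad \Psi=\nabla\Lambda .
$$
*It satisfies $a=\operatorname{div}U(0)\in(1,3)$ and*
$$
|Z_*|^2+|\nabla Z_*|\le \frac{C}{s+|x|^2},\qquad |\ell_*-a\log(s+|x|^2)|\le C.\tag{6}
$$

We define
$$
\nu_d=\sup_{0<\theta_0\le1}\min\{\cos\theta_0,\ c(\theta_0)\sqrt d\}.
$$
Then $\nu_d\in(0,1]$, $\nu_d\to1$, and Proposition 3 applies whenever $0<\nu<\nu_d$.

### 3.1 Reduction to an ODE

Let $\Delta_\psi=\Delta+\psi\cdot\nabla$. For gradient fields $u,\psi$ and $P=0$, system (3) reads
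$$
(\partial_t+u\cdot\nabla)u=\Delta_\psi(2\nu u+\psi),\qquad(\partial_t+u\cdot\nabla)\psi=-\Delta_\psi u .
$$
Given a complex gradient field $w$, set
$$
u=\operatorname{Re}w,\qquad\psi=-\operatorname{Re}(\bar\lambda w).\tag{7}
$$
Then $\operatorname{Re}(\lambda w)=2\nu u+\psi$, so both equations follow from $(\partial_t+u\cdot\nabla)w=\lambda\Delta_\psi w$. Since $u-\lambda\psi=w+\nu\lambda\bar w$, this equation is
$$
w_t+(w+\nu\lambda\bar w)\cdot\nabla w=\lambda\Delta w.\tag{8}
$$

Put $N=d/2$. We seek $w=s^{-1/2}W(x/\sqrt s)$ with
$$
W(y)=-\frac\lambda N\,y\,g(z),\qquad z=\frac{|y|^2}{4N}.
$$
We have $y\cdot\nabla(yg)=y(g+2zg')$ and $\Delta(yg)=y(g+zg'/N)'$. Thus (8) becomes
$$
\Big[(z-\lambda)g-\frac\lambda Nz(g'+g^2)\Big]'=\frac\nu N\,g^*\,(g+2zg'),\qquad g^*(z):=\overline{g(\bar z)}.\tag{9}
$$

Let $p(z)=z-\lambda$. The left side of (9) vanishes for $g=1/p$. Write $g=(p+Q)/p^2$ and define
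$$
\mathcal LQ=pQ-\frac\lambda NzQ'.
$$
Then (9) holds provided that, for some constant $\mu$,
$$
\mathcal LQ=p^2\big(F[Q]+\mu\big),\qquad F[Q]=\frac{\lambda zQ^2}{Np^4}+\frac\nu N\int_0^zg^*(g+2\zeta g')\,d\zeta.\tag{10}
$$

We solve (10) in the sector
$$
\Sigma=\{z\neq0:|\arg z|<\theta-h\},\qquad h=\frac{\theta_0}{2\sqrt d}.
$$
Note that $\theta\ge\theta_0\ge2h$ and $Nh^2=\theta_0^2/8$. **In the rest of this subsection and in Section 3.2, constants depend only on $\theta_0$, and not on $d$ or $\nu$.**

The identity
$$
|p|^2=(|z|-1)^2+4|z|\sin^2\frac{\theta-\arg z}{2}
$$
gives, on $\Sigma$,
$$
|p|^2\ge c\big((|z|-1)^2+h^2\big),\qquad |p|\ge ch(1+|z|).\tag{11}
$$
By symmetry, the same bounds hold for $p^*=z-\bar\lambda$. Since $|\lambda-\bar\lambda|\ge2\sin\theta_0$, we also have
$$
|p|+|p^*|\ge c(1+|z|).\tag{12}
$$

We use the two Banach spaces of holomorphic functions on $\Sigma$ with norms
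$$
\|Q\|_1=\sup_\Sigma\Big(\frac{|Q|}{|p|}+|Q'|\Big),\qquad\|F\|_0=\sup_\Sigma\big(|F|+|p||F'|\big).
$$

### 3.2 Solving the ODE

**Lemma 4.** *There is a linear map $F\mapsto(Q,\mu)$ such that $\mathcal LQ=p^2(F+\mu)$ and $\|Q\|_1+|\mu|\le C\|F\|_0$.*

*Proof.* Assume $\|F\|_0\le1$. With $m(z)=z^Ne^{-Nz/\lambda}$, we have
$$
\mathcal LQ=-\frac{\lambda z}{Nm}(mQ)'.
$$

*Step 1: the constant $\mu$.* Let $\mathcal C\subset\Sigma$ be the ray $\arg z=\theta-2h$, and set $I(G)=\int_{\mathcal C}mG\,dz/z$. Rotating the ray to $\arg z=\theta$ gives
$$
I(p^2)=\lambda^{N+2}\int_0^\infty t^{N-1}(t-1)^2e^{-Nt}dt=\lambda^{N+2}\,\Gamma(N)N^{-N-1}.
$$
On the other hand,
$$
\int_{\mathcal C}|mp^2|\frac{|dz|}{|z|}=\frac{\Gamma(N)}{(N\cos2h)^N}\Big(\frac{N+1}{N\cos^22h}-1\Big)\le C\,\Gamma(N)N^{-N-1},
$$
because $2h\le1$ and $Nh^2\le1$. Hence $\mu=-I(p^2F)/I(p^2)$ satisfies $|\mu|\le C$. The function $G=p^2(F+\mu)$ then obeys
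$$
I(G)=0,\qquad|G|\le C|p|^2,\qquad|G'|\le C|p|.
$$

*Step 2: integration along rays.* Define
$$
Q(z)=-\frac N\lambda\int_0^1t^{N}e^{N(1-t)z/\lambda}\,G(tz)\,\frac{dt}t.\tag{13}
$$
This function is holomorphic and solves $\mathcal LQ=G$.

Put $b=\operatorname{Re}(z/\lambda)-1$. If $b>0$, Cauchy's theorem and $I(G)=0$ allow us to replace $\int_0^1$ by $-\int_1^\infty$ in (13). We use the interval $(0,1)$ when $b\le0$, and $(1,\infty)$ when $b>0$. On the chosen interval,
$$
k(t):=\big|t^Ne^{N(1-t)z/\lambda}\big|=(te^{1-t})^Ne^{-N|b||t-1|}.
$$
For all $t>0$,
$$
t-1-\log t\ge c\min\{|t-1|^2,|t-1|\}\ge c(h|t-1|-h^2).
$$
Thus $(te^{1-t})^{N/2}\le Ce^{-c|t-1|/h}$. Since $N\ge1/2$, we also have $(te^{1-t})^{N/2}\le Ct^{1/4}$. Therefore
$$
k(t)\le Ct^{1/4}e^{-c|t-1|/\tau},\qquad\tau:=\frac{h^2}{|b|+h}\le h .
$$
By (11),
$$
|p(tz)|\le|p(z)|+|t-1||z|\le C|p(z)|\,(1+|t-1|/\tau).
$$
Integration in $t$ yields
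$$
|Q|\le CN\tau|p|^2\le\frac{C|p|^2}{|b|+h}.\tag{14}
$$

*Step 3: a maximum argument on arcs.* Call $z\in\Sigma$ *good* if $|p|\le M(|b|+h)$, and *bad* otherwise. The constant $M\ge5$ is fixed below. At good points, (14) gives $|Q|\le CM|p|$.

Points with $\arg z\ge\theta-2h$ are good. Indeed, there $|z|\le2(1+|b|)$, so $|\operatorname{Im}(z/\lambda)|\le2h|z|\le4(|b|+h)$.

Throughout $\Sigma$ we have $\operatorname{Im}(z/\lambda)<0$. At a bad point, it follows that
$$
\operatorname{Re}(ip/\lambda)=|\operatorname{Im}(z/\lambda)|\ge|p|/2 .
$$
At such a point we also have $N|p|\ge MNh\ge cM/h$, whereas $|z|/|p|\le C/h$ by (11). Fix $M$ so large that $|z|/|p|\le N|p|/4$ at all bad points.

Let $\partial_\alpha$ denote differentiation in $\alpha=\arg z$. The equation gives $\partial_\alpha Q=iN(pQ-G)/\lambda$. At a bad point where $Q\ne0$, we obtain
$$
\partial_\alpha\log\frac{|Q|}{|p|}\ge\frac{N|p|}4-\frac{N|G|}{|Q|}.\tag{15}
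$$

Given a bad point $z$, maximize $|Q|/|p|$ on the arc from $z$ to the good point $|z|e^{i(\theta-2h)}$. If the maximum is attained at a good point, it is at most $C$. If a positive maximum is attained at a bad point, the left side of (15) is nonpositive there. Then $|Q|\le4|G|/|p|\le C|p|$ at that point. Hence $|Q|\le C|p|$ on all of $\Sigma$.

*Step 4: the derivative.* Differentiating the equation gives
$$
-\frac\lambda{Nm}(zmQ')'=G_1,\qquad G_1:=G'-Q,\qquad|G_1|\le C|p|.
$$
The function $zQ'=N(pQ-G)/\lambda$ is bounded near $0$ and grows at most polynomially. So $zmQ'$ tends to zero at $0$, and also at infinity along rays with $\operatorname{Re}(z/\lambda)>0$.

Consequently $Q'$ is given by the formulas of Step 2, with $G_1(tz)\,dt$ in place of $G(tz)\,dt/t$. The same estimates give $|Q'|\le C|p|/(|b|+h)$. This bounds $Q'$ at good points.

At bad points, the identity $\partial_\alpha Q'=iN(pQ'-G_1)/\lambda-iQ'$ gives
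$$
\partial_\alpha\log|Q'|\ge \frac{N|p|}2-\frac{N|G_1|}{|Q'|}.
$$
The argument of Step 3 now shows that $|Q'|\le C$ on $\Sigma$. ∎

We next estimate the two terms of $F[Q]$. Let $q_j=Q_j/p^2$ with $\|Q_j\|_1\le1$, $j=1,2$. Then $|q_j|\le|p|^{-1}$ and $|q_j'|\le2|p|^{-2}$. By (11),
$$
\Big\|\frac{zq_1q_2}N\Big\|_0\le Ch^2\sup_\Sigma\frac{1+|z|}{|p|^2}\le C.
$$
By (12),
$$
|q_1^*(q_2+2zq_2')|\le\frac{C(1+|z|)}{|p^*||p|^2}\le\frac C{|p|}\Big(\frac1{|p|}+\frac1{|p^*|}\Big).
$$
By (11), the integrals of $|p|^{-2}$ and $|p^*|^{-2}$ along any ray from the origin in $\Sigma$ are at most $C/h$. Hence
$$
\Big\|\frac\nu N\int_0^zq_1^*(q_2+2\zeta q_2')\,d\zeta\Big\|_0\le C\nu h .
$$

Thus $F[Q]$ is the sum of a real-bilinear expression in $Q$ of norm at most $C$ and a real-bilinear expression in $p+Q$ of norm at most $C\nu h$. Also $\|p\|_1=2$.

Compose $Q\mapsto F[Q]$ with the map of Lemma 4. For a suitable $C_1$ and sufficiently small $\nu h$, the composition is a contraction of the ball $\|Q\|_1\le C_1\nu h$. The required smallness follows from (5) if $c(\theta_0)$ is small. We obtain a solution of (10) with $\|Q\|_1\le1/4$.

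### 3.3 Proof of Proposition 3

From now on constants may depend on $d$ and $\nu$.

For real $z>0$, we have $|g|\le C(1+z)^{-1}$ and $|g'|\le C(1+z)^{-2}$. Hence $W$ extends to a $C^1$ radial field on $\mathbb R^d$, with
$$
|W|^2+|\nabla W|\le C(1+|y|^2)^{-1}.
$$
Away from the origin it solves
$$
\lambda\Delta W=\tfrac12(W+y\cdot\nabla W)+(W+\nu\lambda\bar W)\cdot\nabla W .
$$
Since $\nabla W$ is continuous, this equation holds in distributions across the origin. Elliptic regularity gives $W\in C^\infty$.

Define $(U,\Psi)$ from $W$ by (7). Radial fields are gradients, so $Z_*$ solves (3) with $P=0$, and $\Psi=\nabla\Lambda$ for a radial function $\Lambda$.

The second component of (3) says that $\frac12y\cdot\Psi+U\cdot\Psi+\operatorname{div}U$ has zero gradient. Evaluating at the origin,
$$
\tfrac12y\cdot\Psi+U\cdot\Psi+\operatorname{div}U=a,\qquad a:=\operatorname{div}U(0)=-2\operatorname{Re}(\lambda g(0)).
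$$
This is equation (2) for $\ell_*$. Since $|g(0)+1/\lambda|\le\|Q\|_1$, we have $|a-2|\le1/2$.

The same identity gives $y\cdot\nabla\Lambda=2a+O(|y|^{-2})$. Therefore $\Lambda=a\log(1+|y|^2)+O(1)$, and (6) follows. ∎

## 4. The linearized equation

For $\delta\in(1/4,1/2)$, define the following norms for functions on $[0,1)\times\mathbb R^d$:
$$
\|Y\|_{\mathcal X}=\sup_{t}\big(s^{1/2-\delta}\|Y(t)\|_\infty+s^{1-\delta}\|\nabla Y(t)\|_\infty\big),\qquad
\|f\|_{\mathcal F}=\sup_ts^{3/2-\delta}\|f(t)\|_\infty .
$$
In the corresponding Banach spaces, $Y$, $\nabla Y$ and $f$ are required to be continuous.

For $j=0,1$,
$$
\int_0^t(t-t')^{-j/2}(1-t')^{\delta-3/2}dt'\le Cs^{\delta-(1+j)/2}.
$$
Together with (4), this gives
$$
\|Y\|_{\mathcal X}\le C\big(\|Y(0)\|_{C^1}+\|\mathcal HY\|_{\mathcal F}\big).\tag{16}
$$
From (6) and the form of $B$,
$$
\|B(Y_1,Y_2)\|_{\mathcal F}\le C\|Y_1\|_{\mathcal X}\|Y_2\|_{\mathcal X},\qquad\|B(Z_*,Y)\|_{\mathcal F}\le C\|Y\|_{\mathcal X}.\tag{17}
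$$

Let $\mathcal D$ be the space of pairs $(u^\circ,\nabla\varphi)$ with $u^\circ$ and $\varphi$ smooth and compactly supported.

**Lemma 5.** *There are $\delta\in(1/4,1/2)$, a finite-dimensional space $E\subset\mathcal D$, and a bounded linear map $\mathcal R:\mathcal F\to\mathcal X$ such that $Y=\mathcal Rf$ satisfies*
$$
\mathcal HY-2B(Z_*,Y)=f,\qquad Y(0)\in E.\tag{18}
$$

*Proof.* Let $X=C_b^1(\mathbb R^d;\mathbb R^{2d})$. By (4) and Picard iteration, the equation in (18) has a unique solution for any initial value in $X$. On each $[0,t_1]$, $t_1<1$, its $X$-norm is at most $C(t_1)(\|Y(0)\|_X+\sup_{t\le t_1}\|f\|_\infty)$.

Let $X_0\subset X$ be the closed subspace of pairs that tend to zero at infinity together with their gradients, and whose second component is curl-free. The space $\mathcal D$ is dense in $X_0$. Indeed, the second component is $\nabla\varphi$ with $\varphi=o(|x|)$. We can cut off $\varphi$ and the first component at a large radius, and then mollify.

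*The rescaled solution operator.* For $f=0$, define $S:X\to X$ by
$$
(SY(0))(y)=\tfrac12Y(\tfrac34,\tfrac y2).
$$
Define $S_0$ in the same way for the equation $\mathcal HY=0$. Then
$$
S_0^nY=2^{-n}\big(e^{(1-4^{-n})\mathbb A}Y\big)(2^{-n}\,\cdot\,),
$$
so $\|S_0^n\|\le C2^{-n}$. By (G) and the decay of $K$, we have $S_0X_0\subset X_0$.

Up to rescaling, $(S-S_0)Y(0)$ is the Duhamel integral of $2B(Z_*,Y)$ over $[0,3/4]$. This source is bounded by $C(1+|x|)^{-1}\|Y(0)\|_X$. Since $K$ is Schwartz, the integral and its gradient obey the same bound. By (4), the integral is also bounded in $C^{3/2}$.

The Arzelà–Ascoli theorem shows that $S-S_0$ is compact. By (G), its range lies in $X_0$. By induction, $S^n-S_0^n$ maps $X$ into $X_0$ for every $n$.

*Spectral splitting.* By the analytic Fredholm theorem, the spectrum of $S$ outside the closed disc of radius $1/2$ consists of isolated eigenvalues of finite algebraic multiplicity. Choose $\delta\in(1/4,1/2)$ so that the circle of radius $\vartheta=4^{-\delta}$ misses the spectrum.

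We obtain an invariant splitting $X=X_u\oplus X_s$, with $\dim X_u<\infty$, and numbers $\vartheta_-<\vartheta<\vartheta_+$ such that
$$
\|S^n|_{X_s}\|\le C\vartheta_-^n,\qquad\|(S|_{X_u})^{-n}\|\le C\vartheta_+^{-n}.
$$
Let $\Pi$ be the projection onto $X_u$. Negative powers of $S$ below act on $X_u$.

For $Y\in X_u$, the identity $Y=S^nS^{-n}Y$ gives
$$
\operatorname{dist}(Y,X_0)\le\|S_0^nS^{-n}Y\|_X\le C(2\vartheta_+)^{-n}\|Y\|_X\to0 .
$$
Thus $X_u\subset X_0$. Approximating a basis of $X_u$ by elements of $\mathcal D$, we find $E\subset\mathcal D$ such that $\Pi:E\to X_u$ is an isomorphism.

*Choice of the initial value.* If $Y$ solves the equation in (18), then $2^{-n}Y(1-4^{-n}s,2^{-n}y)$ solves the same equation with a rescaled source. On $0\le t\le3/4$, that source is bounded by $C\vartheta^n\|f\|_{\mathcal F}$. Hence $Y_n:=2^{-n}Y(1-4^{-n},2^{-n}\cdot)$ satisfies
$$
Y_{n+1}=SY_n+f_n,\qquad\|f_n\|_X\le C\vartheta^n\|f\|_{\mathcal F},
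$$
where $f_n$ depends only on $f$, and linearly.

Choose $Y(0)\in E$ with $\Pi Y(0)=-\sum_{j\ge0}S^{-j-1}\Pi f_j$. Then
$$
Y_n=S^n(1-\Pi)Y(0)+\sum_{j<n}S^{n-j-1}(1-\Pi)f_j-\sum_{j\ge n}S^{n-j-1}\Pi f_j .
$$
Summing geometric series gives $\|Y_n\|_X\le C\vartheta^n\|f\|_{\mathcal F}$. The estimate on $[0,3/4]$, applied to each rescaled solution, now gives $\|Y\|_{\mathcal X}\le C\|f\|_{\mathcal F}$. ∎

## 5. Proof of Theorem 1

Take $x_0=0$ and $T\le1$. Replace $Z$ by $\sqrt TZ(Tt,\sqrt Tx)$ and $\ell$ by $\ell(Tt,\sqrt Tx)$. The time interval becomes $[0,1)$, the domain becomes $\Omega_T=T^{-1/2}\Omega$, and the pressure becomes $TP$. The rescaled background $(\ell_b,Z_b)$ satisfies
$$
\ell_b\le C,\qquad\|Z_b\|_{C^1}\le C\sqrt T .
$$

Let $\chi(x)=\chi_1(x/L)$, where $0\le\chi_1\le1$ is a fixed smooth cutoff equal to $1$ on $|x|\le1$ and supported in $|x|\le2$. Take $L\ge1$ so large that $u^\circ$ and $\varphi$ are supported in $|x|\le L$ for every $(u^\circ,\nabla\varphi)\in E$.

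In the periodic case, take $T$ so small that the ball $|x|\le2L$ embeds in $\Omega_T$. We identify functions on $\Omega_T$ with periodic functions on $\mathbb R^d$, and extend products with $\chi$ periodically.

In Steps 1–3, constants are independent of $L$ and $T$.

**Step 1: the ansatz.** Let $V\in\mathcal X$ be a function on $[0,1)\times\Omega_T$ with $\|V\|_{\mathcal X}\le1$. On $\mathbb R^d$, set
$$
Y=\mathcal R\big(2B(Z_*,V)\big),\qquad Y(0)=(u^\circ,\nabla\varphi).
$$
Both $Y$ and $\varphi$ depend linearly on $V$. Since $E$ is finite-dimensional,
$$
\|Y\|_{\mathcal X}+\|\varphi\|_\infty\le C\|V\|_{\mathcal X}.
$$
On $\Omega_T$, define
$$
\tilde V=\chi Y+V,\qquad Z=(u,\psi)=\chi Z_*+\tilde V,
$$
$$
\ell^\sharp=\ell_b+\chi(\ell_*-2a\log L),\qquad
\ell(t)=\ell^\sharp(0)+\varphi-\int_0^t\Theta(Z)\,dt'.
$$
Equation (2) holds by definition. We prescribe
$$
V(0)=V_0:=Z_b+\big(0,\ (\ell_*(0)-2a\log L)\nabla\chi\big).
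$$
This choice gives $\psi(0)=\nabla\ell(0)$. By (6), $\|V_0\|_{C^1}\le C(\sqrt T+L^{-1})$.

Since $\mathcal H(Z_*+Y)=B(Z_*,Z_*+2Y+2V)$, the rescaled equation (3) is equivalent to
$$
\mathcal HV=\mathcal N(V):=B(\tilde V,\tilde V)+\mathcal E(V)-T\big(P'(e^\ell)\psi,0\big),\tag{19}
$$
where
$$
\mathcal E(V)=B(\chi Z_*,\chi Z_*+2\tilde V)-\chi B(Z_*,Z_*+2Y+2V)+[\mathbb A,\chi](Z_*+Y).
$$

**Step 2: estimates.** The term $\mathcal E(V)$ is affine in $V$, contains at most first derivatives of $Y$ and $V$, and vanishes outside $L\le|x|\le2L$. On this annulus, $Z_*$, $\nabla Z_*$, $\nabla\chi$ and $\nabla^2\chi$ are all $O(L^{-1})$. Hence both $\|\mathcal E(V)\|_{\mathcal F}$ and the Lipschitz constant of $\mathcal E:\mathcal X\to\mathcal F$ are at most $C/L$.

For the density, we have
$$
\ell-\ell^\sharp=\varphi-\int_0^t\big(\Theta(Z)-\chi\Theta(Z_*)\big)dt'.
$$
The integrand is bounded by
$$
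C\big(L^{-2}+s^{-1/2}|\tilde V|+|\tilde V|^2+|\nabla\tilde V|\big)\le Cs^{\delta-1},
$$
which is integrable on $(0,1)$. The same calculation applies to differences. Thus
$$
\|\ell-\ell^\sharp\|_\infty\le C,\qquad\|\ell[V_1]-\ell[V_2]\|_\infty\le C\|V_1-V_2\|_{\mathcal X}.\tag{20}
$$

By (6), $\ell^\sharp\le C$, and so $\ell\le C$. The function $P'(e^\ell)=\kappa\gamma e^{(\gamma-1)\ell}$ is bounded and Lipschitz on $(-\infty,C]$. Also $|\psi|\le Cs^{-1/2}$. The pressure term in (19) therefore has $\mathcal F$-norm and Lipschitz constant at most $CT$.

**Step 3: the fixed point.** On the ball $\|V\|_{\mathcal X}\le\eta\le1$, Step 2 and (17) give
$$
\|\mathcal N(V)\|_{\mathcal F}\le C(\eta^2+L^{-1}+T),\qquad\operatorname{Lip}\mathcal N\le C(\eta+L^{-1}+T).
$$
Choose $\eta$ small, then $L$ large, and then $T_0$ small. By (16), for every $T<T_0$ the map
$$
V\mapsto e^{t\mathbb A}V_0+\int_0^te^{(t-t')\mathbb A}\mathcal N(V)(t')\,dt'
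$$
is a contraction of this ball. Its fixed point gives a solution $(Z,\ell)$ of the rescaled system (2)–(3). From now on $L$ is fixed.

**Step 4: recovery of the fluid equations.** By (G), $\psi$ remains curl-free. The second component of (3) then reads $\psi_t=-\nabla\Theta(Z)=\nabla\ell_t$. Since $\psi(0)=\nabla\ell(0)$, we get $\psi=\nabla\ell$ for all $t<1$.

The initial value $Z(0)$ is bounded with all derivatives. Suppose that $Z$ is bounded in $C^r$ on $[0,t_1]$, where $r\ge1$ and $t_1<1$. Because $\nabla P'(e^\ell)=(\gamma-1)P'(e^\ell)\psi$, the right side of (3) is bounded in $C^{r-1}$. By (4) with $\alpha=3/2$, $Z$ is bounded in $C^{r+1/2}$.

By induction, all spatial derivatives of $Z$ are bounded on $[0,t_1]$. The equations then give smoothness in time. So $(\rho,u)=(e^\ell,u)$ is a regular solution.

**Step 5: the conclusions.** The initial data equal the background for $|x|\ge2L$, and $|Z(0)|\le C$. Undoing the scaling gives (i).

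By (6) and (20), $\rho$ is comparable to $e^{\ell_b}\min\{1,s+|x|^2\}^a$, with constants independent of $T$. This gives (ii).

Since $\sqrt s\,\|Z-\chi Z_*\|_\infty\le Cs^\delta$, we have
$$
\sqrt s\,\|u(t)\|_\infty\to\|U\|_\infty .
$$
The limit is positive because $\operatorname{div}U(0)=a\ne0$.

Finally, let $\beta$ be a smooth function that vanishes near $0$ and equals $1$ outside a given neighbourhood of $0$. On its support, $|Z|\le C_\beta s^{\delta-1/2}$ and $|\nabla Z|\le C_\beta s^{\delta-1}$. Therefore
$$
|\mathcal H(\beta Z)|\le C_\beta\big(s^{2\delta-3/2}+s^{\delta-1}\big).
$$
This is integrable in time because $\delta>1/4$. Duhamel's formula shows that $\beta Z$ is bounded, which completes (iii). ∎

## 6. The limit $\nu_d\to1$ is optimal

A maximum principle of the following kind was used in dimensions two and three by Gu–Huang–Lei [8]; see also [13]. We give the short proof to cover every dimension.

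**Proposition 6.** *Let $\nu=\varepsilon$, $\gamma>1$ and $d\ge1$. If a regular solution on $[0,T)$, $T<\infty$, has bounded density, then $\inf_{t<T}\rho(t,x)>0$ for every $x$.*

*Proof.* Normalize $\nu=\varepsilon=1$. Put $v=u+\psi$ and $\mathcal M=\partial_t+(u-\psi)\cdot\nabla-\Delta$. From (2)–(3),
$$
\mathcal Mv=-P'(\rho)\psi,\qquad\mathcal M\ell=-|\psi|^2-\operatorname{div}v .
$$
For $\Phi=\frac12|v|^2+\frac\kappa{\gamma-1}\rho^{\gamma-1}$, it follows that
$$
\begin{aligned}
\mathcal M\Phi&=-|\nabla v|^2-\frac P\rho\operatorname{div}v-P'\big(|\psi|^2+v\cdot\psi\big)\\
&\le\frac d4\Big(\frac P\rho\Big)^2+\frac{P'}4|v|^2\le C\Phi .
\end{aligned}
$$
Here $C$ depends only on $d$, $\kappa$, $\gamma$ and $\sup\rho$. The maximum principle, applied on each $[0,T']$, bounds $v$ uniformly on $[0,T)$.

The density solves $\rho_t+\operatorname{div}(\rho v)=\Delta\rho$. For positive solutions of this equation with bounded $v$, the parabolic Harnack inequality [3] gives
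$$
\rho(t,x)\ge c\,\rho(T/2,x)\qquad(3T/4\le t<T),
$$
where $c>0$ depends only on $d$, $T$ and $\sup|v|$. ∎
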